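# The Fournier–Méléard law of large numbers by Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Méléard proved that the Bolker–Pacala–Dieckmann–Law population process converges, for large populations, to the solution of a nonlinear integro-differential equation. We give a short, direct proof of the full theorem. Polynomial functions of the population obey the deterministic chain rule up to a vanishing error, and their iterated time derivatives grow at most factorially. Taylor's formula then propagates convergence from time zero to all times. The proof needs no tightness criterion, identification of limit points, moment estimate or coupling.

## 1. The theorem

Let $E$ be a Polish space. Let $\mathbb M$ be the Banach space of finite signed Borel measures on $E$, with the total variation norm $\|\cdot\|$. Let $\mathbb M_+$ be the set of nonnegative measures in $\mathbb M$, with the weak topology. We write $\langle\nu,f\rangle=\int f\,d\nu$.

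The model has three nonnegative coefficients:

- a birth kernel $B(x,dy)$, weakly continuous in $x$, with $b:=\sup_x B(x,E)<\infty$;
- a death rate $\mu\in C_b(E)$;
- a competition kernel $c\in C_b(E^2)$.

For $\nu\in\mathbb M$ put
$$
F_+(\nu)=\int\nu(dx)\,B(x,\cdot),\qquad
F_-(\nu)(dx)=\Big(\mu(x)+\int c(x,y)\,\nu(dy)\Big)\nu(dx),
$$
and let $F=F_+-F_-$.

The population $X^n$ is the Markov jump process on measures of the form $\frac1n\sum_{i=1}^N\delta_{x_i}$, $N\ge0$, with transitions
$$
\nu\ \longrightarrow\ \nu\pm\tfrac1n\delta_x\qquad\text{at rate}\qquad nF_\pm(\nu)(dx).
$$
It does not explode, since its births are dominated by those of a Yule process of rate $b$.

**Theorem.** *Suppose that $X^n_0$ converges in law to a deterministic $\xi_0\in\mathbb M_+$, and let $T>0$. There is exactly one path $\xi:[0,T]\to\mathbb M_+$ of bounded mass such that*
$$
\langle\xi_t,f\rangle=\langle\xi_0,f\rangle+\int_0^t\langle F(\xi_r),f\rangle\,dr
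\tag{1}
$$
*for all $t\le T$ and all bounded Borel $f$. This path is continuous in total variation, and for every $f\in C_b(E)$,*
$$
\sup_{t\le T}\big|\langle X^n_t-\xi_t,f\rangle\big|\longrightarrow0\quad\text{in probability}.
\tag{2}
$$
*Moreover, $X^n\to\xi$ in probability, hence in law, in the Skorokhod space $\mathbb D([0,T],\mathbb M_+)$.*

**This contains Theorem 5.3 of Fournier and Méléard [FM].** There $E$ is the closure of a domain in $\mathbb R^d$, and
$$
B(x,dy)=\gamma(x)D(x,y-x)\,dy,\qquad c(x,y)=\alpha(x)U(x,y).
$$
The functions $\alpha,\gamma,\mu,U$ are nonnegative, bounded and continuous. The function $D$ is continuous, and $y\mapsto D(x,y-x)$ is a probability density on $E$. By Scheffé's lemma this density depends continuously on $x$ in $L^1$, so $B$ is weakly continuous. With these coefficients, $X^n$ has the generator (5.2) of [FM] under their Assumption C1, and (1) is their equation (5.7).

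Assumption C1 also requires that $\sup_n\mathbb E\|X_0^n\|^3<\infty$, that $U$ be symmetric, and that $D(x,z)\le C\tilde D(z)$ for some probability density $\tilde D$. We do not use these three conditions.

The superprocess limit under a different scaling [FM, Theorem 5.6] is a separate result and is not treated here.

## 2. Previous proofs and what is new

For finite $E$ the theorem is due to Kurtz [Ku] and follows from Gronwall's lemma. That argument does not extend directly to a continuum. The map $F$ is locally Lipschitz in total variation, but the atomic measures $X^n_t$ in general converge only weakly.

Fournier and Méléard overcome this by compactness. They prove uniqueness for (1), and then:

1. propagate third moments uniformly in $n$;
2. prove tightness in path space for the vague topology, using the criteria of Roelly, Aldous and Rebolledo;
3. extract limit points and show that they have continuous paths;
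4. identify the limit points, using uniform integrability;
5. pass from the vague to the weak topology, using a criterion of Méléard and Roelly.

To my knowledge, this scheme is still the simplest proof of the full statement in the literature. It is used in [CFM], [BM] and [Ca], and the 2026 lecture notes of Bovier and Kraut [BK, §2.4] largely follow it.

Other methods give related results. Fontbona and Muñoz-Hernández [FMH] obtain convergence rates for interacting branching diffusions by an optimal transport coupling. They assume a constant birth rate and a constant competition kernel. Finkelshtein, Kondratiev, Kozitsky and Kutoviy [FKKK] prove convergence of correlation functions for the infinite-volume model by analysing their hierarchy of equations. Kolokoltsov [Ko] and Mischler, Mouhot and Wennberg [MMW] obtain quantitative mean-field limits from differentiability estimates for the nonlinear flow.

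**What is new is a proof that removes all five steps above.** One factorial bound and Taylor's formula replace them. The only martingale estimate is the $O(1/n)$ variance bound, which the compactness proof also needs. The weaker hypotheses and the extension in Section 5 are by-products.

The idea of expanding in time, bounding the terms factorially and restarting comes from Kac's proof of propagation of chaos [Ka] and from McKean [Mc]. They expand expectations for a system with a fixed number of particles. Here the expansion is finite and is performed along each sample path. This gives uniform convergence in time directly, and the varying number of particles causes no extra work.

## 3. Textbook facts

Besides Gronwall's lemma, we use the following.

**(A) Picard–Lindelöf.** If a vector field $F$ on a Banach space is Lipschitz on bounded sets, then $\dot\xi=F(\xi)$ has a unique maximal solution from each initial point. It is defined on an interval $[0,T_*)$ with $T_*>0$, and it is unbounded if $T_*<\infty$.

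**(B) Weak convergence.** Tensor products of weakly convergent sequences in $\mathbb M_+$ converge weakly to the product of the limits. Also, there are $f_1,f_2,\ldots\in C_b(E)$ such that
$$
\rho(\nu,\nu')=\sum_{j\ge1}2^{-j}\big(1\wedge|\langle\nu-\nu',f_j\rangle|\big)
$$
metrizes $\mathbb M_+$. See [Bi, Theorem 2.8] and [Pa, §II.6] for probability measures. Finite measures are handled by normalizing.

**(C) Dynkin's formula and Doob's inequality** [EK, Chapters 2 and 4]. Let $Y$ be a Markov jump process with generator $L$ and total jump rate at most $\lambda$. Let $\Phi$ be a measurable function that changes by at most $\varepsilon$ in every possible jump. Then $M_t=\Phi(Y_t)-\Phi(Y_0)-\int_0^tL\Phi(Y_r)\,dr$ is a martingale, and
$$
\mathbb E\sup_{t\le T}M_t^2\ \le\ 4\,\mathbb E M_T^2\ =\ 4\,\mathbb E\sum_{t\le T}(\Delta M_t)^2\ \le\ 4\lambda T\varepsilon^2 .
$$
(This is usually stated for bounded $\Phi$. Truncating $\Phi$ preserves the bound $\varepsilon$, so the general case follows by dominated convergence.)

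## 4. Proof of the theorem

The map $F$ is a bounded linear map plus a bounded quadratic map on $\mathbb M$, so it is Lipschitz on bounded sets. Let $\xi:[0,T_*)\to\mathbb M$ be the maximal solution of $\dot\xi=F(\xi)$ starting from $\xi_0$. Step 4 will show that $\xi$ is nonnegative and that $T_*=\infty$. Until then, fix $T<T_*$ and put
$$
R=\max\Big\{\sup_{t\le T}\|\xi_t\|,\ (\|\xi_0\|+1)e^{bT}\Big\},\qquad
K=1+b+\|\mu\|_\infty+R\|c\|_\infty .
$$

We write $o(1)$ for a random function of $t$ whose supremum norm, on the time interval under consideration, tends to $0$ in probability as $n\to\infty$. Finite sums and time integrals of such terms are again $o(1)$.

### Step 1. Polynomials and their time derivatives

A *monomial* of degree $k\ge1$ is a function $\Phi(\nu)=\langle\nu^{\otimes k},g\rangle$ on $\mathbb M$, with $g\in C_b(E^k)$. A *polynomial* is a finite sum of monomials. By (B), polynomials are weakly continuous on $\mathbb M_+$.

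The derivative of a monomial in the direction $\eta$ is
$$
\Phi'(\nu)\eta=\sum_{i=1}^k\big\langle\nu^{\otimes(i-1)}\otimes\eta\otimes\nu^{\otimes(k-i)},g\big\rangle .
$$
Expanding $(\nu+\eta)^{\otimes k}$ shows that each polynomial satisfies
$$
\Phi(\nu+\eta)-\Phi(\nu)=\Phi'(\nu)\eta+O(\|\eta\|^2)=O(\|\eta\|),
\tag{3}
$$
uniformly for $\|\nu\|\le R$ and $\|\eta\|\le1$.

Define $\mathcal L\Phi(\nu)=\Phi'(\nu)F(\nu)$. The chain rule gives
$$
\Phi(\xi_t)=\Phi(\xi_0)+\int_0^t\mathcal L\Phi(\xi_r)\,dr .
\tag{4}
$$
For a monomial, inserting the definition of $F$ gives
$$
\mathcal L\Phi(\nu)=\Big\langle\nu^{\otimes k},\ \sum_{i=1}^k\big(B_ig-\mu(x_i)g\big)\Big\rangle
-\Big\langle\nu^{\otimes(k+1)},\ \sum_{i=1}^kc(x_i,x_{k+1})\,g\Big\rangle .
\tag{5}
$$
Here $g=g(x_1,\dots,x_k)$, and $B_ig$ is the integral of $g$ against $\delta_{x_1}\otimes\cdots\otimes B(x_i,\cdot)\otimes\cdots\otimes\delta_{x_k}$. The function $B_ig$ is bounded by $b\|g\|_\infty$ and is continuous by (B). So $\mathcal L$ maps polynomials to polynomials.

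Call $R^k\|g\|_\infty$ the *size* of the term $\langle\nu^{\otimes k},g\rangle$. It bounds the absolute value of that term when $\|\nu\|\le R$. By (5), $\mathcal L$ turns a term of degree $k$ into two terms of degree at most $k+1$, and multiplies the total size by at most $kK$.

Fix $f\in C_b(E)$ with $\|f\|_\infty\le1$, and set
$$
\Phi_0(\nu)=\langle\nu,f\rangle,\qquad \Phi_{m+1}=\mathcal L\Phi_m .
$$
By induction, $\Phi_m$ is a sum of terms of degree at most $m+1$ whose total size is at most $RK^mm!$. Hence
$$
|\Phi_m(\nu)|\le R\,K^m\,m!\qquad\text{whenever }\|\nu\|\le R .
\tag{6}
$$

### Step 2. The population obeys the same chain rule, up to $o(1)$

Let $\tau_n=\inf\{t\ge0:\|X^n_t\|>R\}$, and let $\Phi$ be a polynomial. The process stopped at $\tau_n$ jumps at total rate at most $nKR$. By (3), each of its jumps changes $\Phi$ by $O(1/n)$. At a state with $\|\nu\|\le R$, its generator satisfies
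$$
L_n\Phi(\nu)=\sum_\pm n\int\Big[\Phi\big(\nu\pm\tfrac1n\delta_x\big)-\Phi(\nu)\Big]F_\pm(\nu)(dx)
=\mathcal L\Phi(\nu)+O(1/n).
$$
This follows from (3) and the identity $\int\Phi'(\nu)\delta_x\ \eta(dx)=\Phi'(\nu)\eta$. The bound in (C) is $O(n\cdot n^{-2})$, so on $[0,T]$,
$$
\Phi(X^n_{t\wedge\tau_n})=\Phi(X^n_0)+\int_0^{t\wedge\tau_n}\mathcal L\Phi(X^n_r)\,dr+o(1).
\tag{7}
$$

Apply (7) to the mass $\Phi(\nu)=\langle\nu,1\rangle$, for which $\mathcal L\Phi\le b\,\Phi$ on $\mathbb M_+$. With probability tending to one,
$$
\|X^n_{t\wedge\tau_n}\|\le\|\xi_0\|+1+b\int_0^t\|X^n_{r\wedge\tau_n}\|\,dr\qquad\text{for all }t\le T.
$$
On this event Gronwall's lemma gives $\|X^n_{T\wedge\tau_n}\|\le R$. Since $\|X^n_{\tau_n}\|>R$ whenever $\tau_n$ is finite, this forces $\tau_n>T$. Therefore
$$
\mathbb P(\tau_n>T)\to1,
\tag{8}
$$
and (7) holds without the stopping, for every polynomial.

### Step 3. Taylor's formula

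Put $u^n_j(t)=\Phi_j(X^n_t)-\Phi_j(\xi_t)$. Subtracting (4) from the unstopped form of (7) gives, for each $j\ge0$,
$$
u^n_j(t)=u^n_j(0)+\int_0^tu^n_{j+1}(r)\,dr+o(1)\qquad\text{on }[0,T].
\tag{9}
$$

**Claim.** *Let $s\in[0,T]$, $h=1/(2K)$ and $I=[s,s+h]\cap[0,T]$. If $u^n_j(s)\to0$ in probability for every $j$, then $u^n_j=o(1)$ on $I$ for every $j$.*

Indeed, (9) and the hypothesis give $u^n_j(t)=\int_s^tu^n_{j+1}(r)\,dr+o(1)$ on $I$, for every $j$. Fix $j$ and $m\ge1$. Using this identity $m$ times gives
$$
u^n_j(t)=\int_s^t\frac{(t-r)^{m-1}}{(m-1)!}\,u^n_{j+m}(r)\,dr+o(1)\qquad\text{on }I.
$$
On the event $\{\tau_n>T\}$, by (6), the integral has absolute value at most
$$
\frac{h^m}{m!}\cdot2R\,K^{j+m}(j+m)!\ \le\ 2R\,K^j\,(j+m)^j\,2^{-m}.
$$
Given $\varepsilon>0$, choose $m$ so that the right side is less than $\varepsilon$. Then let $n\to\infty$. By (8), $\mathbb P(\sup_I|u^n_j|>2\varepsilon)\to0$, which proves the claim.

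The hypothesis of the claim holds at $s=0$, because each $\Phi_j$ is weakly continuous and $X^n_0$ converges in law to the constant $\xi_0$. Applying the claim successively at $s=0,h,2h,\dots$ covers $[0,T]$ in finitely many steps. The case $j=0$ is (2), which is now proved for every $T<T_*$.

### Step 4. Conclusion

*Existence.* Let $t<T_*$. By (2), $\langle\xi_t,f\rangle\ge0$ for every nonnegative $f\in C_b(E)$, so $\xi_t\in\mathbb M_+$. Consequently
$$
\frac d{dt}\|\xi_t\|=\langle F(\xi_t),1\rangle\le b\|\xi_t\|,
$$
and $\|\xi_t\|\le e^{bt}\|\xi_0\|$ on $[0,T_*)$. By (A), $T_*=\infty$. Thus $\xi$ is a global, nonnegative, norm-continuous solution of (1), and (2) holds for every $T$.

*Uniqueness.* Let $\zeta$ be any solution of (1) on $[0,T]$ with bounded mass. Then $\|F(\zeta_r)\|$ is bounded, and taking the supremum over $|f|\le1$ shows that $t\mapsto\zeta_t$ is Lipschitz in norm. So $r\mapsto F(\zeta_r)$ is continuous, and (1) says that $\zeta_t=\xi_0+\int_0^tF(\zeta_r)\,dr$ in $\mathbb M$. By (A), $\zeta=\xi$.

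*Convergence of paths.* Applying (2) to the functions $f_j$ of (B) gives $\sup_{t\le T}\rho(X^n_t,\xi_t)\to0$ in probability. The uniform distance dominates the Skorokhod distance, so $X^n\to\xi$ in probability in $\mathbb D([0,T],\mathbb M_+)$. $\qquad\blacksquare$

## 5. Discontinuous coefficients

Continuity of the coefficients served only to give $\Phi_j(X^n_0)\to\Phi_j(\xi_0)$. For independent initial positions it can therefore be dropped. This covers, for example, the indicator kernels used in the simulations of [FM, §7.3], which Assumption C1 excludes.

**Corollary.** *Let $B,\mu,c$ be nonnegative, bounded and merely Borel measurable. Let $X^n_0=\frac1n\sum_{i=1}^n\delta_{Z_i}$, where the $Z_i$ are independent with law $\xi_0$. Then all conclusions of the theorem hold, and (2) holds for every bounded Borel $f$.*

*Proof.* Allow bounded Borel $f$ and $g$ in Step 1. The resulting polynomials are Borel functions on $\mathbb M_+$, by the monotone class theorem. Section 4 then applies unchanged, provided that $\Phi(X^n_0)\to\Phi(\xi_0)$ in probability for each such polynomial.

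For a monomial,
$$
\mathbb E\,\Phi(X^n_0)=n^{-k}\sum_{i_1,\dots,i_k=1}^n\mathbb E\,g(Z_{i_1},\dots,Z_{i_k})=\Phi(\xi_0)+O(1/n),
$$
since only a fraction $O(1/n)$ of the tuples contain a repeated index. By linearity the same holds for every polynomial. Applying this to $\Phi$ and to the polynomial $\Phi^2$ gives $\Phi(X^n_0)\to\Phi(\xi_0)$ in $L^2$. $\qquad\blacksquare$

## References

[Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BK] A. Bovier and A. Kraut, *Stochastic individual-based models*, lecture notes, arXiv:2607.11520 (2026).

[BM] V. Bansaye and S. Méléard, *Stochastic Models for Structured Populations*, Springer, 2015.

[Ca] P. Carmona, Some deterministic structured population models which are limit of stochastic individual based models, arXiv:1804.04913.

[CFM] N. Champagnat, R. Ferrière and S. Méléard, Individual-based probabilistic models of adaptive evolution and various scaling approximations, arXiv:math/0510453.

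[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FKKK] D. Finkelshtein, Yu. Kondratiev, Yu. Kozitsky and O. Kutoviy, The statistical dynamics of a spatial logistic model and the related kinetic equation, arXiv:1401.0557.

[FM] N. Fournier and S. Méléard, A microscopic probabilistic description of a locally regulated population and macroscopic approximations, *Ann. Appl. Probab.* 14 (2004), 1880–1919; arXiv:math/0503546.

[FMH] J. Fontbona and F. Muñoz-Hernández, Quantitative mean-field limit for interacting branching diffusions, arXiv:2101.04099.

[Ka] M. Kac, Foundations of kinetic theory, *Proc. Third Berkeley Symp. Math. Statist. Probab.*, vol. III (1956), 171–197.

[Ko] V. N. Kolokoltsov, *Nonlinear Markov Processes and Kinetic Equations*, Cambridge University Press, 2010.

[Ku] T. G. Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, *J. Appl. Probab.* 7 (1970), 49–58.

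[Mc] H. P. McKean, An exponential formula for solving Boltzmann's equation for a Maxwellian gas, *J. Combin. Theory* 2 (1967), 358–382.

[MMW] S. Mischler, C. Mouhot and B. Wennberg, A new approach to quantitative propagation of chaos for drift, diffusion and jump processes, arXiv:1101.4727.

[Pa] K. R. Parthasarathy, *Probability Measures on Metric Spaces*, Academic Press, 1967.
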